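# Stable dissipative vortex solitons with arbitrary vorticity in the diffusion-free Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional cubic-quintic complex Ginzburg-Landau equation with uniform gain and loss, no diffusion term, and a real trapping potential. Simulations of this model with the harmonic trap have produced stable vortex solitons only with winding number $S=1$. We prove that an arbitrarily shallow dimple at the bottom of a tight harmonic trap removes this restriction. For every $S\geq1$, there is an open set of parameters in which a vortex soliton exists and attracts all nearby inputs exponentially fast. One equation can simultaneously support such attractors with all winding numbers $2\leq|S|\leq S_{\max}$, for any prescribed $S_{\max}$. The conservative nonlinear coefficients are arbitrary. If the dimple is replaced by a bump, the same solitons are unstable.

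**Acronyms**

2D, 3D – two-dimensional, three-dimensional

CGL – complex Ginzburg-Landau (equation)

CQ – cubic-quintic (nonlinearity)

HO – harmonic oscillator

## I. Introduction

The central problem in the theory of multidimensional dissipative solitons, as reviewed by Malomed [1], is the stability of states that carry vorticity $S$. For the 2D CGL equation with the CQ nonlinearity, stable vortices with $S=1$ and $2$ were found in Ref. [2]. Later simulations indicated that rings of any vorticity may be stable [3], and examples were produced up to $S=20$ [4]. According to Ref. [1], stability in free space requires a diffusion term, which usual laser models do not contain.

Two remedies are known in the absence of diffusion. One is to shape the gain or loss in space [5–8], which has produced numerically stable vortices with high charges. The other is to keep the gain and loss uniform and add a trap. The closest predecessor of the present work is Ref. [9], where the HO trap was found to stabilize $S=1$, while vortices with $S\geq2$ were reported to be completely unstable. The same limitation was found in 3D [1]. All these conclusions rest on simulations or variational approximations.

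Here we show that the trapped model with uniform gain and loss admits stable vortices with any $S$. To our knowledge, this is also the first proof of nonlinear stability for vortex solitons of the CQ CGL equation. The result is stated in Section II and proved in three steps.

(i) In a tight trap, stability is reduced to the damping of each linear mode of the trap by the soliton (Section III). The underlying ideas are mode competition in lasers [10] and resonant averaging, developed for CGL equations in Ref. [11].

(ii) In the HO trap, all the damping rates are shown to be positive, except for one which vanishes (Section IV). It belongs to the Kohn mode, i.e., rigid oscillations of the soliton [12], and to the mirror image of that mode.

(iii) A weak anharmonicity makes the remaining rate positive and detunes the resonances that split the vortex (Section V). In conservative condensates, multiple vortices are favored by traps steeper than the HO [13]. The anharmonicity needed here has the opposite sign.

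No simulations are used. All decimal numbers below are values of explicit finite expressions.

## II. Vortex solitons in the diffusion-free CGL equation with a nearly harmonic trap

### A. The model

The field $E(x,y,z)$ obeys

$$
\frac{\partial E}{\partial z}=\frac i2\nabla^2E-iU(r)E+F(|E|^2)E,\qquad F(I)=-\delta+(\varepsilon+i\sigma)I-(\mu+i\nu)I^2, \tag{1}
$$

with $\delta,\varepsilon,\mu>0$ and real $\sigma,\nu$. The potential is

$$
U(r)=\tfrac12\Omega^2r^2-\vartheta\,\Omega\, e^{-\kappa\Omega r^2},\qquad \kappa>0. \tag{2}
$$

It has a dimple for $\vartheta>0$ and a bump for $\vartheta<0$. For $\vartheta=0$ and $\sigma=1$, this is Eq. (27) of Ref. [1].

We measure $r$ in units of $\Omega^{-1/2}$ and set $s=r^2$. Then Eq. (1) becomes

$$
E_z=-i\Omega HE+F(|E|^2)E,\qquad H=H_0-\vartheta e^{-\kappa s},\qquad H_0=\tfrac12(-\nabla^2+s). \tag{3}
$$

The $L^2$ product is taken with the measure $dx\,dy/\pi$, which reduces to $ds$ for radial functions. The domain of $H$ is $\mathcal D=\{u\in H^2(\mathbb R^2):r^2u\in L^2\}$. It is an algebra embedded in $L^\infty$, so Eq. (3) defines a smooth local flow on $\mathcal D$.

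The intensity of the lowest HO mode with vorticity $S\geq1$, and the integrals of its powers, are

$$
p(s)=\frac{s^Se^{-s}}{S!},\qquad N_j=\int_0^\infty p^j\,ds=\frac{(jS)!}{(S!)^j\,j^{jS+1}}. \tag{4}
$$

We assume that

$$
\frac{\delta\mu}{\varepsilon^2}\,\frac{N_3}{N_2^2}=\frac{\xi-1}{\xi^2}\quad\text{for some }\xi\in[1.72,\,1.80]. \tag{5}
$$

For any $S$, $\delta$ and $\mu$, this selects an interval of values of $\varepsilon$.

### B. Results

**Theorem.** *Let $\mathcal S$ be a finite set of positive integers, each satisfying condition (5). Take $\kappa>0$ sufficiently small, then $\vartheta\ne0$ sufficiently small in absolute value, and then $\Omega$ sufficiently large. For each $S\in\mathcal S$, the following holds.*

*(a) Equation (3) has a solution $e^{i\lambda z}\Psi$, with real $\lambda$ and nonzero $\Psi=A(r)e^{iS\theta}\in\mathcal D$.*

*(b) If $\vartheta>0$, there are $C,\gamma>0$ such that every input sufficiently close to $\Psi$ in $\mathcal D$ generates a global solution with*

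$$
\|E(z)-e^{i\lambda z+i\varphi}\Psi\|_{\mathcal D}\leq Ce^{-\gamma z}\|E(0)-\Psi\|_{\mathcal D} \tag{6}
$$

*for some constant phase $\varphi$. No symmetry of the input is assumed.*

*(c) If $\vartheta<0$, the linearization around the soliton has an eigenvalue with a positive real part.*

Reflection gives the same statements for vorticity $-S$.

As an example, take the coefficients used in Refs. [1, 9], namely $\delta=0.5$, $\mu=\sigma=1$, $\nu=0.1$, and set $\varepsilon=1.54$. Stirling's formula, Eq. (21) below, gives $2/\sqrt3<N_3/N_2^2\leq2560/2187$ for all $S\geq2$. The left-hand side of Eq. (5) then lies between $0.2434$ and $0.2468$, inside the admissible interval $[0.24337\ldots,0.24691\ldots]$. Thus, for any $S_{\max}$, one trap of the form (2) makes all the vortices with $2\leq|S|\leq S_{\max}$ stable simultaneously.

## III. Existence and stability of vortex solitons in a tight trap

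### A. Stationary solutions

Let $R_{n,m}(r)e^{\pm im\theta}$, with $n,m\geq0$ and real $R_{n,m}$, be the normalized eigenmodes of $H$, with eigenvalues $\omega_{n,m}$. We abbreviate $R=R_{0,S}$, $\omega=\omega_{0,S}$ and $\phi=Re^{iS\theta}$.

Gain and loss are balanced for the field $\sqrt P\phi$ if

$$
\delta=X-Y,\qquad X=\varepsilon P\int R^4ds,\qquad Y=\mu P^2\int R^6ds. \tag{7}
$$

At $\vartheta=0$, we have $R^2=p$, and condition (5) gives a root $P$ with $X=\xi Y$ and $\delta=(\xi-1)Y$. The root is simple because $\xi\neq2$, so it persists for small $\vartheta$.

With $\lambda=-\Omega\omega+\lambda'$, the stationary equation is

$$
i\Omega(H-\omega)\Psi=\left[F(|\Psi|^2)-i\lambda'\right]\Psi .
$$

In the sector with vorticity $S$, write $\Psi=\sqrt{P'}\phi+\Psi_\perp$ with $\Psi_\perp\perp\phi$. The orthogonal part of the equation reads

$$
\Psi_\perp=-i\Omega^{-1}(H-\omega)^{-1}\left[(F-i\lambda')\Psi\right]_\perp .
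$$

At $\Omega^{-1}=0$, the real part of the projection onto $\phi$ is Eq. (7), and the imaginary part determines $\lambda'$. The implicit-function theorem therefore gives $\Psi=\sqrt P\phi+O(1/\Omega)$ in $\mathcal D$. This proves (a).

### B. The linearized equation

The substitution $E=e^{i\lambda z}(\Psi+u)$ leads to the real-linear equation $u_z=\mathcal Lu=(\Omega J+\mathcal A)u$, where

$$
J=-i(H-\omega),\qquad \mathcal Au=(F+|\Psi|^2F'-i\lambda')u+F'\Psi^2u^* . \tag{8}
$$

The operator $\mathcal A$ is bounded in $L^2$ and differs by $O(1/\Omega)$ from its limit $\mathcal A_0$ at $\Omega\to\infty$. Phase invariance gives $\mathcal L(i\Psi)=0$.

Define the damping rates

$$
\Gamma_{n,m}=-\int WR_{n,m}^2\,ds,\qquad W=-\delta+2\varepsilon I-3\mu I^2,\qquad I=PR^2. \tag{9}
$$

We now show that (b) follows from two conditions:

$$
\inf_{(n,n',l)\neq(0,0,0)}\left|\omega_{n,|S+l|}+\omega_{n',|S-l|}-2\omega\right|>0, \tag{10}
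$$

$$
\Gamma\equiv\inf_{n,m}\Gamma_{n,m}>0. \tag{11}
$$

Consider the matrix elements of $\mathcal A_0(\tau)=e^{-\tau J}\mathcal A_0e^{\tau J}$. The first term of $\mathcal A_0$ couples modes with equal vorticities, so its off-diagonal elements oscillate with frequencies at least $2-2|\vartheta|$. The second term couples vorticities $S+l$ and $S-l$, with the frequencies appearing in Eq. (10). Hence all nonzero frequencies avoid some interval around zero.

Choose a real Schwartz function $\zeta$ with unit integral, whose Fourier transform is supported in that interval. Then

$$
\bar{\mathcal A}=\int\zeta(\tau')\mathcal A_0(\tau+\tau')\,d\tau'
$$

does not depend on $\tau$, and it retains only the nonoscillating elements. Integration over $\tau$ gives, for every $\tau_0>0$,

$$
\left\|\int_0^{\tau_0}\mathcal A_0(\tau)\,d\tau-\tau_0\bar{\mathcal A}\right\|\leq2\|\mathcal A_0\|\int|\tau\zeta(\tau)|\,d\tau .
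$$

The Dyson expansion now yields, in the operator norm and for $z_0\leq1$,

$$
T\equiv e^{z_0\mathcal L}=e^{\Omega z_0J}\left[1+z_0\bar{\mathcal A}+O(z_0^2)+O(1/\Omega)\right]. \tag{12}
$$

The operator $\bar{\mathcal A}$ multiplies each eigenmode other than $\phi$ by a number with real part $-\Gamma_{n,m}$. It leaves the complex span of $\phi$ invariant, with $\operatorname{Re}\langle\phi,\bar{\mathcal A}\phi\rangle=2(X-2Y)=-2\Gamma_{0,S}$. Since $e^{\Omega z_0J}$ is unitary, it follows that

$$
\|Tu\|\leq\left(1-\Gamma z_0+Cz_0^2+C/\Omega\right)\|u\|\quad\text{whenever }\operatorname{Re}\langle i\Psi,u\rangle=0 .
$$

Fix a small $z_0$, and then a large $\Omega$. As $T$ fixes $i\Psi$, it is a strict contraction of $L^2$ modulo the real line spanned by $i\Psi$.

### C. Nonlinear stability

Because $T-1$ annihilates $i\Psi$, the increments $(T-1)T^ju$ decay geometrically. Hence $T^j$ converges geometrically to a projection $\Pi u=c(u)\,i\Psi$, where $c$ is a bounded real functional.

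For $u\in\mathcal D$, we also have $\mathcal LT^ju=T^j\mathcal Lu\to\Pi\mathcal Lu$. This limit equals $\mathcal L\Pi u=0$, as $\mathcal L$ is closed. The convergence thus holds in the graph norm of $\mathcal L$, which is equivalent to the norm of $\mathcal D$.

Choose $j$ with $\|T^j-\Pi\|_{\mathcal D}\leq1/4$. Apart from the factor $e^{i\lambda z}$, propagation over the distance $jz_0$ maps $\Psi+u$ into

$$
\Psi+T^ju+O(\|u\|_{\mathcal D}^2)=e^{ic(u)}(\Psi+u'),\qquad \|u'\|_{\mathcal D}\leq\tfrac12\|u\|_{\mathcal D},
$$

provided that $u$ is small. Under iteration, the perturbations decay geometrically and the phase shifts form a convergent series. This gives Eq. (6).

It remains to verify conditions (10) and (11).

## IV. Damping of perturbation modes in the HO potential

In this section $\vartheta=0$, so that

$$
R_{n,m}^2=q_{n,m}(s)=\frac{n!}{(n+m)!}s^me^{-s}\left[L_n^m(s)\right]^2,
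$$

where $L_n^m$ are Laguerre polynomials. The normalized rates $d_{n,m}=\Gamma_{n,m}/Y$ are

$$
d_{n,m}=\xi-1-2\xi\alpha_2+3\alpha_3,\qquad \alpha_j=\frac1{N_j}\int p^{j-1}q_{n,m}\,ds. \tag{13}
$$

We prove the following statement: *for every $S\geq1$ and $\xi\in[1.72,1.80]$, one has $d_{1,S-1}=0$, while all the other $d_{n,m}$ have a common positive lower bound.*

For $n=0$ and $1$, the formulas below show that $d_{n,m}\to\xi-1$ as $m\to\infty$. In these two cases it is therefore enough to prove positivity.

### A. Modes without radial nodes

For $n=0$ and $m=S+l$, integration gives

$$
\alpha_2=a_l\equiv\frac{f(1/2)}{f(1)},\qquad \alpha_3=b_l\equiv\frac{f(1/3)}{f(1)},\qquad
f(h)=\begin{cases}\prod_{j=1}^{l}(1+jh/S),&l\geq0,\\[2pt] \prod_{j=1}^{|l|-1}(1-jh/S)^{-1},&l<0.\end{cases} \tag{14}
$$

In both cases, $f(h)=\sum f_kh^k$ converges at $h=1$, with $f_0=1$ and $f_k\geq0$. Consequently,

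$$
f(1)\,d_{0,m}=\sum_{k\geq0}f_kt_{k-1},\qquad t_k=\xi(1-2^{-k})-(1-3^{-k}). \tag{15}
$$

Here $t_{-1}=2-\xi>0$ and $t_0=0$, while $t_k>0$ for $k\geq1$ because $\xi>4/3$. Thus $d_{0,m}>0$.

### B. Modes with one radial node

For $n=1$, put $m=S+l-1$. Using $L_1^m=m+1-s$, one finds

$$
d_{1,m}=\xi-1+b_l(1+Q')-\xi a_l(1+Q),\qquad Q=\frac{l^2}{2S+l},\qquad Q'=\frac{4l^2}{3S+l}. \tag{16}
$$

This expression vanishes at $l=0$.

*The case $l>0$.* In terms of the elementary symmetric polynomials $e_k$,

$$
f(1)\,d_{1,m}=\sum_{k=1}^lS^{-k}\left[t_k\,e_k(1,\dots,l)+(4\cdot3^{-k}-\xi2^{-k})\,l^2e_{k-1}(1,\dots,l-1)\right].
$$

We have

$$
k\,e_k(1,\dots,l)=\sum_{j=1}^l j\,e_{k-1}(\{1,\dots,l\}\setminus\{j\})\geq\tfrac12l^2e_{k-1}(1,\dots,l-1).
$$

Since $t_k>0$, each bracket is positive if $t_k+2k(4\cdot3^{-k}-\xi2^{-k})>0$. For $k=1,2,3,4$, this quantity equals

$$
2-\frac\xi2,\qquad \frac89-\frac\xi4,\qquad \frac\xi8-\frac2{27},\qquad \frac{7\xi}{16}-\frac{16}{27},
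$$

and for $k\geq5$ it exceeds $21\xi/32-1$. All these numbers are positive.

*The case $l=-L$, with $1\leq L\leq S-1$.* Write $a=a_l$, $b=b_l$, and

$$
B=2S-L\geq L+2,\qquad \varrho=\frac{Q'}{Q}=\frac{8B}{3B+L}.
$$

With $y_j=j/(S-j)$, Eq. (14) reads $a^{-1}=\prod_{j<L}(1+y_j/2)$ and $b^{-1}=\prod_{j<L}(1+2y_j/3)$. Bernoulli's inequality gives $b\geq a^{4/3}\geq1-\tfrac43(1-a)$. Hence the first term in

$$
d_{1,m}=(\xi-1+b-\xi a)+aQ\,(\varrho b/a-\xi) \tag{17}
$$

is nonnegative, and it is positive when $a<1$.

The quantity $\varrho b/a$ increases with $S$. At $S=L+1$, it equals $12/5$, $15/7$ and $21/11$ for $L=1,2,3$. These values exceed $\xi$, which settles $L\leq3$.

For $L\geq4$, the inequality between the logarithmic and arithmetic means, followed by the Cauchy-Schwarz inequality, gives

$$
\ln\frac1a=\sum_{j<L}\ln\frac{2S-j}{2S-2j}\geq\sum_{j<L}\frac{j}{2S-3j/2}\geq\frac{L(L-1)}{2B+1}.
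$$

Put $v=a^{1/3}$. Since $Q=L^2/B$ and $v^2\ln(1/v)\leq1/(2e)$,

$$
Qv^3\leq\frac{3}{2e}\,\frac{L}{L-1}\left(2+\frac1B\right)v .
$$

Thus $Qv^3\leq C_0v$ and $\varrho\geq\varrho_0$, where $(C_0,\varrho_0)=(1.6,\,32/15)$ for $L=4,5,6$, and $(C_0,\varrho_0)=(1.38,\,2)$ for $L\geq7$.

If $\varrho_0v\geq\xi$, expression (17) is positive because $b/a\geq v$. Otherwise,

$$
d_{1,m}\geq\xi-1+v^4-\xi v^3-C_0v(\xi-\varrho_0v). \tag{18}
$$

The right-hand side is linear in $\xi$, so it suffices to check $\xi=1.72$ and $1.80$. As $v^4-\xi v^3\geq-\xi^2v^2/4$, it is positive for all $v$ if

$$
\xi^2C_0^2<(4C_0\varrho_0-\xi^2)(\xi-1).
$$

At the two endpoints, this reads $7.57<7.70$ and $8.29<8.33$ for the first pair $(C_0,\varrho_0)$. For the second pair, it reads $5.63<5.82$ and $6.17<6.24$. This completes the case $n=1$.

### C. Modes with two or more radial nodes

Write $d_{n,m}=\xi-1-\int\Lambda q_{n,m}\,ds$, with $\Lambda=2\xi p/N_2-3p^2/N_3$. A weighted Cauchy-Schwarz inequality separates the soliton from the perturbation:

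$$
\left(\int\Lambda q_{n,m}\,ds\right)^2\leq\Xi\,K_{n,m},\qquad 
\Xi=\frac1{2\sqrt\pi}\int\frac{\Lambda^2}{\sqrt s}\,ds,\qquad K_{n,m}=2\sqrt\pi\int\sqrt s\,q_{n,m}^2\,ds. \tag{19}
$$

We will show that

$$
\Xi\leq G\equiv4\xi^2-12\xi+\frac{27}{2\sqrt2},\qquad K_{n,m}<0.7\quad\text{for }n\geq2,\ (n,m)\neq(2,0). \tag{20}
$$

The convex function $0.7G-(\xi-1)^2$ is negative at $\xi=1.72$ and $1.80$, hence also between them. Estimates (20) therefore give the required uniform bound on $d_{n,m}$. The mode $(2,0)$ is treated separately.

*The bound on $\Xi$.* We use Stirling's formula in the form

$$
(jS)!=\sqrt{2\pi jS}\,(jS/e)^{jS}e^{\chi_j},\qquad 0<\frac1{12jS}-\chi_j<\frac1{360(jS)^3}. \tag{21}
$$

Together with the duplication formula for the gamma function, it gives

$$
\Xi=4\xi^2e^{\eta_2}-12\xi e^{\eta_3}+\frac{27}{2\sqrt2}e^{\eta_4},
$$

where

$$
\begin{aligned}
\eta_3&=2\chi_1-\chi_2-2\chi_3+\chi_6\leq0.0839/S,\\
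\eta_2-\eta_3&=-2\chi_2+2\chi_3+\chi_4-\chi_6\leq-0.0201/S,\\
\eta_4-\eta_3&=\chi_2-\chi_4-\chi_6+\chi_8\leq0.0175/S.
\end{aligned}
$$

It follows that $\Xi e^{-\eta_3}\leq G-(0.0792\xi^2-0.169)/S$. The concave function $0.0792\xi^2-0.169-0.0839G$ is positive at both endpoints of the interval of $\xi$. Therefore $\Xi\leq e^{\eta_3}(1-0.0839/S)\,G\leq G$.

*The bound on $K_{n,m}$.* Let $u_k=4^{-k}\binom{2k}k$. The classical formula for the square of a Laguerre polynomial [14] states that

$$
q_{n,m}=\frac{s^me^{-s}}{m!}\sum_{k=0}^nD_kL_{2k}^{2m}(2s),\qquad D_k=\frac{u_{n-k}u_k}{\binom{m+k}{k}}>0. \tag{22}
$$

The generating function of the Laguerre polynomials gives $L_N^{2m}=\sum_{j\leq N}c_{N-j}L_j^{2m+1/2}$, where $\sum c_jh^j=\sqrt{1-h}$. By orthogonality,

$$
K_{n,m}=K_{0,m}\sum_{j=0}^{2n}\frac{(2m+3/2)_j}{j!}\left(\sum_{j/2\leq k\leq n}D_kc_{2k-j}\right)^2, \tag{23}
$$

where $(\cdot)_j$ is the rising factorial. Here $K_{0,0}=\pi/(2\sqrt2)$ and $K_{0,m+1}/K_{0,m}=1-1/[16(m+1)^2]$.

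In Eq. (23), the coefficient of $D_kD_{k'}$ with $k<k'$ is negative. Indeed, its term with $j=2k$ is negative and outweighs all the terms with $j<2k$. This is because the weights $(2m+3/2)_j/j!$ increase with $j$, the numbers $|c_j|$ decrease, and $\sum_{j\geq1}|c_j|=1$.

We may therefore drop the cross terms when Eq. (22) is substituted into $K_{n,m}$. The square of the $k$-th term of Eq. (22) has integral $u_{n-k}^2u_ku_{m+k}/2$, and the mean of $s$ over this density is $2k+m+1/2$. Jensen's inequality and the Wallis bound $u_j<[\pi(j+1/4)]^{-1/2}$ give

$$
K_{n,m}\leq\bar K_{n,m}\equiv\sum_{k=0}^nu_{n-k}^2u_k\sqrt{1+\frac{k+1/4}{k+m+1/4}} . \tag{24}
$$

This majorant decreases with $m$. At $m=0$, it equals $\sqrt2\rho_n$, where $\sum\rho_nh^n=(1-h)^{-1/2}\,{}_2F_1(\tfrac12,\tfrac12;1;h)$. The hypergeometric equation yields

$$
(n+1)^2(\rho_n-\rho_{n+1})=n^2(\rho_{n-1}-\rho_n)+\rho_n/4,
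$$

so $\rho_n$ decreases with $n$. Direct evaluation gives

$$
\bar K_{5,0}<0.6972,\qquad \bar K_{4,1}<0.6831,\qquad \bar K_{3,2}<0.6993 .
$$

This covers all modes with $n\geq3$ except three. For those, Eq. (23) gives

$$
K_{3,0}<0.637,\qquad K_{3,1}<0.619,\qquad K_{4,0}<0.584 .
$$

For $n=2$ and $M=m+2$, Eq. (23) becomes

$$
\frac{K_{2,m}}{K_{0,m}}=\frac{\frac{41}{16}M^4-\frac{151}{32}M^3+\frac{729}{512}M^2+\frac{1575}{2048}M-\frac{14175}{65536}}{4M^2(M-1)^2}.
$$

Two thirds of the denominator minus the numerator exceeds $M^2/3-0.77M$, which is positive for $M\geq3$. Hence $K_{2,m}<\tfrac23K_{0,1}<0.695$ for $m\geq1$. Estimates (20) are proved.

*The mode $(n,m)=(2,0)$.* Here we use the weight $s$ instead of $\sqrt s$ in Eq. (19). One has

$$
\int s\,q_{2,0}^2\,ds=\frac{55}{128},\qquad \int\frac{\Lambda^2}s\,ds=\frac{4\xi^2-12\xi+9N_2N_4/N_3^2}{SN_2}.
$$

For $S\geq6$, Eq. (21) bounds the last numerator by $G+0.012$, while $SN_2=Su_S/2\geq3u_6$. Thus $(\int\Lambda q_{2,0}\,ds)^2<0.635\,(G+0.012)<0.7G$, as needed.

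For the remaining values of $S$, the overlaps in Eq. (13) are:

| $S$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\alpha_2$ | 3/8 | 5/12 | 9/20 | 18/35 | 38/63 |
| $\alpha_3$ | 1/3 | 17/45 | 9/28 | 21/55 | 543/1001 |

Each column gives $d_{2,0}>0.09$. This completes the proof of the statement following Eq. (13).

## V. Stabilization of the vortices by a shallow dimple

### A. Detuning of the splitting resonances

For each $m$, the radial eigenvalues $2n+m+1$ of $H_0$ are spaced by $2$, while $\|H-H_0\|\leq|\vartheta|$. Hence the eigenvalues and the normalized eigenfunctions change by $O(\vartheta)$, uniformly in $n$ and $m$.

At $\vartheta=0$, the combination in Eq. (10) is at least $2$, unless $n=n'=0$ and $1\leq|l|\leq S$. For these finitely many cases, we use $\omega_{0,m}=m+1-\vartheta(1+\kappa)^{-m-1}+O(\vartheta^2)$ to obtain

$$
\omega_{0,S+l}+\omega_{0,S-l}-2\omega=-\vartheta\,\frac{(1+\kappa)^l+(1+\kappa)^{-l}-2}{(1+\kappa)^{S+1}}+O(\vartheta^2). \tag{25}
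$$

Thus condition (10) holds for small $\vartheta\neq0$.

### B. Damping of the Kohn mode

The mode $\phi$ changes by $O(\vartheta)$ in $\mathcal D$, so $W$ changes by $O(\vartheta)$ in $L^\infty$. All the rates $\Gamma_{n,m}$ therefore change by $O(\vartheta)$, uniformly in $n$ and $m$. By Section IV, only the sign of $\Gamma_{1,S-1}$ remains to be found.

Define

$$
\psi_\pm=\tfrac12\left[(r-S/r)R\mp dR/dr\right].
$$

These are the radial parts of $\hat b^\dagger\phi$ and $\hat b\phi$, where $\hat b=(x+iy+\partial_x+i\partial_y)/2$. At $\vartheta=0$, they reduce to $\psi_+=-R_{1,S-1}$ and $\psi_-=0$. Hence $\psi_-=O(\vartheta)$ in $L^2$.

Let $g=\operatorname{Re}F(PR^2)$, so that $W\,d(R^2)=d(gR^2)$. Integration by parts and the balance condition (7) give the exact identity

$$
\int W(\psi_+^2-\psi_-^2)\,ds=-\int(s-S)\,d(gR^2)=\int gR^2ds=0. \tag{26}
$$

Therefore $\int W\psi_+^2\,ds=O(\vartheta^2)$.

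Next, $[H_0,\hat b^\dagger]=\hat b^\dagger$ implies, in the sector with vorticity $S-1$,

$$
(H-\omega-1)\psi_+=\vartheta\kappa\,re^{-\kappa s}R .
$$

It follows that $-R_{1,S-1}=\psi_++\vartheta\psi_1+O(\vartheta^2)$. Denoting the unperturbed functions $R_{n,S-1}$ by $\tilde R_n$, the correction $\psi_1\perp\tilde R_1$ is determined by

$$
(H_0-S-2)\psi_1=-\kappa\,re^{-\kappa s}\sqrt p\quad\text{modulo }\tilde R_1 .
$$

We expand the right-hand side in $\kappa$. The function $r\sqrt p$ is a combination of $\tilde R_0$ and $\tilde R_1$. The function $r^3\sqrt p$ contains, in addition, the term $\sqrt{2(S+1)}\,\tilde R_2$. Hence

$$
\psi_1=\mathrm{const}\cdot\tilde R_0+\kappa^2\sqrt{(S+1)/2}\;\tilde R_2+O(\kappa^3).
$$

By Eq. (26), $\Gamma_{1,S-1}=2\vartheta\int W\tilde R_1\psi_1\,ds+O(\vartheta^2)$, with $W$ evaluated at $\vartheta=0$. With a prime denoting $d/ds$, we have

$$
\tilde R_0\tilde R_1=\sqrt S\,p',\qquad \tilde R_1\tilde R_2=\sqrt{2/(S+1)}\;L_2^{S-1}\,p',\qquad Wp'=(gp)' .
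$$

The term with $\tilde R_0$ is thus a total derivative and contributes nothing. For the other term, $(L_2^{S-1})'=s-S-1$, and the mean of $s$ over the density $p^j/N_j$ is $S+1/j$. Consequently,

$$
\int(gp)'L_2^{S-1}\,ds=-\int gp\,(s-S-1)\,ds=\frac X2-\frac{2Y}3 .
$$

We arrive at

$$
\Gamma_{1,S-1}=\vartheta\kappa^2\left[\left(\xi-\tfrac43\right)Y+O(\kappa)\right]+O(\vartheta^2). \tag{27}
$$

Take $\kappa$ so small that the bracket is positive for every $S\in\mathcal S$. For small $\vartheta>0$, conditions (10) and (11) then hold, and Section III proves (b).

For small $\vartheta<0$, we have $\Gamma_{1,S-1}<0$. In the complexified sector formed by vorticities $S\pm1$, the eigenvalue $-i(\omega_{1,S-1}-\omega)$ of $J$ is simple and isolated within the block that couples $u$ with vorticity $S-1$ to the conjugate of $u$ with vorticity $S+1$. Bounded perturbation theory then gives an eigenvalue of $\mathcal L$ with real part $-\Gamma_{1,S-1}+O(1/\Omega)>0$. This proves (c) and completes the proof of the theorem.

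## VI. Conclusion

Neither diffusion nor spatial shaping of the gain is necessary for the stability of multiply charged dissipative vortices. A real trap, arbitrarily close in shape to the HO, supports exponentially attracting vortex solitons with any winding number, and arbitrarily many of them can coexist. Equation (27) also shows that, in the tight-trap limit, the exactly parabolic potential lies on the boundary between stability and instability.

The result has definite limits. The thresholds for $\kappa$, $\vartheta$ and $\Omega$ depend on the vorticities and on the coefficients, and they have not been computed. Condition (5) is sufficient rather than necessary: it places $\varepsilon$ about $0.6\%$ to $1.4\%$ above the existence threshold that follows from Eq. (7). The theorem does not decide the borderline case $\vartheta=0$, so it does not contradict the simulations of Ref. [9]. Proofs for free space and for 3D vortex tori remain open.

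## References

1. B. A. Malomed, *Multidimensional dissipative solitons and solitary vortices*, Chaos, Solitons & Fractals **163**, 112526 (2022); arXiv:2208.01071.
2. L.-C. Crasovan, B. A. Malomed, and D. Mihalache, Phys. Rev. E **63**, 016605 (2001).
3. J. M. Soto-Crespo, N. Akhmediev, C. Mejía-Cortés, and N. Devine, Opt. Express **17**, 4236 (2009).
4. B. N. Aleksić, N. B. Aleksić, V. Skarka, and M. Belić, Phys. Rev. A **91**, 043832 (2015).
5. V. Skarka, N. B. Aleksić, H. Leblond, B. A. Malomed, and D. Mihalache, Phys. Rev. Lett. **105**, 213901 (2010).
6. V. E. Lobanov, Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Opt. Lett. **36**, 85 (2011).
7. C. Li and Y. V. Kartashov, *Stable vortex solitons sustained by a localized gain in the cubic medium*, arXiv:2404.14910.
8. *Stable high-charge vortex dissipative solitons in azimuthally modulated waveguide arrays with localized gain*, arXiv:2511.16444.
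9. D. Mihalache, D. Mazilu, V. Skarka, B. A. Malomed, H. Leblond, N. B. Aleksić, and F. Lederer, Phys. Rev. A **82**, 023813 (2010); arXiv:1008.0224.
10. W. E. Lamb, Jr., Phys. Rev. **134**, A1429 (1964).
11. G. Huang, S. Kuksin, and A. Maiocchi, *Time-averaging for weakly nonlinear CGL equations with arbitrary potentials*, arXiv:1411.2143.
12. W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).
13. E. Lundh, Phys. Rev. A **65**, 043604 (2002); arXiv:cond-mat/0103272.
14. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed. (Academic Press, 2007), Section 8.976.
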